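\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{On Counting Embeddings of Minimally Rigid Graphs\\ by Averaging over Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borcea and Streinu proved that a minimally rigid graph on $n$ vertices,
with generic edge lengths, has at most $2D^{d,n}$ embeddings in $\R^d$,
where $D^{d,n}$ is an explicit product. In the plane their bound is
$\binom{2n-4}{n-2}$. Their argument rests on the classical formula for
the degree of a symmetric determinantal variety.

We give a short, self-contained proof for all $d$ and $n$, using linear
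algebra and calculus in place of algebraic geometry. A dimension count
bounds the number of embeddings by the growth of the space of
rotation-invariant polynomials. This growth is given by an average over
the rotation group, and a change of variables turns the average into the
required product. The degree formula follows as a corollary.
\end{abstract}

\section{Introduction}
\label{introduction}

This paper deals with the number of ways to place the vertices of a graph
in $\R^d$ so that its edges have prescribed lengths. Such a placement is
called an {\em embedding}; it need not be injective or free of crossings.
Embeddings are counted up to translations and rotations, so a placement
and its mirror image generally count as two.

For minimally rigid graphs with generic edge lengths, Borcea and Streinu
\cite{BS} found an upper bound depending only on the dimension $d$ and
the number of vertices $n$. Our purpose is to prove the same bound by
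elementary means.

\head{Historical Perspective.}
The proof in \cite{BS} passes to the complex projective Cayley--Menger
variety $CM^{d,n}$ and identifies it with a variety of symmetric matrices
of bounded rank. It then quotes two results: a linear section has no more
isolated points than the degree, and the degree is given by Giambelli's
product formula. Most of the work lies in the second. That degree has
been computed with characteristic classes \cite{HT,JLP}, with Gr\"obner
bases and non-intersecting lattice paths \cite{Conca}, and with
representation theory \cite{NO}.

The last of these approaches, due to Nishiyama and Ochiai, is the closest
to ours. It too reads the degree from the growth of a graded ring, by way
of a decomposition into irreducible representations, Weyl's dimension
formula and an integral of Selberg type.

\head{Minimally Rigid Graphs.}
In the plane there is a known shortcut. A squared length factors into two
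complex linear forms, as used in \cite{CGGKLS}, and the bihomogeneous
B\'ezout theorem then gives $\binom{2n-4}{n-2}$. No such factorization
exists for $d\geq 3$. Other work exploits the structure of the graph,
through mixed volumes \cite{ST} or through multihomogeneous B\'ezout
numbers and edge orientations \cite{BES,BEV,BET}. The orientation bounds
are exponentially smaller than $2D^{d,n}$ when $d\geq 2$ is fixed and $n$
is large. We know of no derivation from them of the bound of \cite{BS}
for all pairs $(d,n)$.

\head{Techniques and Results.}
We prove the three upper bounds of \cite{BS}. The first two concern
dimensions two and three.

\begin{theorem}
\label{twodim}
For generic edge lengths, the number of planar embeddings of a Laman
graph on $n\geq 3$ vertices does not exceed $\binom{2n-4}{n-2}$.
\end{theorem}

\begin{theorem}
\label{threedim}
For generic edge lengths, the number of embeddings in $\R^3$ of the graph
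of a triangulated $2$-sphere on $n$ vertices does not exceed
$\frac{2^{n-3}}{n-2}\binom{2n-6}{n-3}$.
\end{theorem}

(The entry $2n-6$ is misprinted as $n-6$ or $3n-6$ in the arXiv version
of \cite{BS}.) Both are special cases of the main theorem.

\begin{theorem}
\label{ddim}
Let $G$ be a graph with $n\geq d+1$ vertices and $m=dn-\binom{d+1}{2}$
edges which has an infinitesimally rigid realization in $\R^d$. For
generic edge lengths, the number of embeddings of $G$ in $\R^d$ is finite
and does not exceed $2D^{d,n}$, where
\begin{equation}
\label{D}
D^{d,n}
=\prod_{k=0}^{n-d-2}\frac{\binom{n-1+k}{n-d-1-k}}{\binom{2k+1}{k}}
=\prod_{j=1}^{n-d-1}\ \prod_{k=0}^{d-1}\frac{2j+k}{j+k}.
\end{equation}
For fixed $d$ we have $D^{d,n}=\Theta\bigl(2^{dn}n^{-d(d-1)/4}\bigr)$.
\end{theorem}

The proof has two steps. Let $M(t)$ be the generating function for the
dimensions of the spaces of rotation-invariant forms in $n-1$ vectors.
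Section~\ref{invariants} shows by linear algebra that the number of
embeddings is at most $\lim_{t\uparrow1}(1-t^2)^mM(t)$.
Section~\ref{upper} shows by calculus that this limit is $2D^{d,n}$.
We need no form of B\'ezout's theorem, no determinantal equations and no
decomposition of representations. The statement in \cite{BS} also
identifies $D^{d,n}$ with the degree of $CM^{d,n}$. Our bound does not
depend on this fact, which we recover in Section~\ref{cm}.

The individual tools are classical. Comparing the rank of a ring of
invariants over a polynomial subring with its growth is an idea of
Hilbert \cite{Hilbert}. Lemma~\ref{molien} is Molien's formula for a
compact group. Lemmas~\ref{cayley} and~\ref{hua}, together with the
induction used for the latter, can be found in Hua's book \cite{Hua};
see also \cite{Neretin}. Each takes a few lines, and we include the
proofs. Our contribution is to combine them, through the rescaling in
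Proposition~\ref{limit}, into a direct proof of Theorem~\ref{ddim}.

\head{Future Perspectives and Open Questions.}
The argument uses only that the $m$ squared edge lengths are
algebraically independent invariant quadratic forms. It would be
interesting to make it sensitive to the graph, and so to reach the
smaller exponential bounds of \cite{BEV,BET}.

\section{Definitions and Preliminaries}
\label{definitions}

This section restates the problem as one of counting orbits in the fibre
of a polynomial map. Throughout, $G=(V,E)$ is as in Theorem~\ref{ddim},
with $V=\{1,\dots,n\}$.

\head{The Embedding Problem.}
We remove translations by setting $p_1=0$. A {\em configuration} is then
a real $d\times(n-1)$ matrix $P$ with columns $p_2,\dots,p_n$, and a
rotation $g\in SO(d)$ sends $P$ to $gP$. Define
$$
f:\R^{d\times(n-1)}\to\R^m,\qquad
f(P)=\bigl(|p_i-p_j|^2\bigr)_{ij\in E}.
$$
The embeddings with squared edge lengths $\lambda\in\R^m$ are the
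$SO(d)$-orbits in $f^{-1}(\lambda)$. A statement holds for {\em generic}
edge lengths if there is a nonzero polynomial $q$ such that it holds
whenever $q(\lambda)\neq0$.

\head{Infinitesimal Rigidity.}
A realization is {\em infinitesimally rigid} if the Jacobian of the
squared edge lengths, which is twice the rigidity matrix, has rank $m$
there. By translation invariance, fixing $p_1=0$ does not change this
rank. Our hypothesis therefore says that $f$ is a submersion at some
point. Its image then contains an open set, so that
\begin{equation}
\label{indep}
a(f)\neq 0\quad\mbox{for every nonzero polynomial $a$ in $m$ variables.}
\end{equation}

\section{Rotation Invariants}
\label{invariants}

An {\em invariant} is a real polynomial $h$ in the entries of $P$ such
that $h(gP)=h(P)$ for all $g\in SO(d)$. The components of $f$ are
invariants. So are the inner products $\langle p_i,p_j\rangle$ and the
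$d\times d$ minors of $P$, which we call the {\em basic} invariants.

\begin{lemma}
\label{separate}
Two configurations on which all basic invariants agree lie in the same
orbit.
\end{lemma}

\begin{proof}
If $P$ and $Q$ have the same inner products, then $Q=gP$ for some
orthogonal $g$. If $P$ has rank $d$, comparing a nonzero minor gives
$\det g=1$. Otherwise some reflection fixes $P$, and composing with it if
necessary makes $\det g=1$.
\end{proof}

Let $A_k$ be the space of homogeneous invariants of degree $k$, and put
$$
M(t)=\sum_{k\geq0}(\dim A_k)\,t^k,\qquad 0<t<1.
$$

\begin{prop}
\label{count}
Suppose that $(1-t^2)^mM(t)$ has a finite limit $e$ as $t\uparrow1$. Then
$G$ has at most $e$ embeddings for generic edge lengths.
\end{prop}

\begin{proof}
Call a list $h_1,\dots,h_r$ of monomials in the basic invariants
{\em independent} if $\sum_i a_i(f)h_i=0$ holds only when all the
polynomials $a_i$ are zero. For such a list the products $f^\alpha h_i$,
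with $\alpha\in\mathbb{Z}_{\geq0}^m$, are linearly independent
homogeneous invariants of degrees $2|\alpha|+\deg h_i$. Hence
$$
M(t)\ \geq\ \frac{t^{\deg h_1}+\cdots+t^{\deg h_r}}{(1-t^2)^m},
$$
and letting $t\uparrow1$ gives $r\leq e$.

By (\ref{indep}) the list consisting of $h_1=1$ is independent. Extend it
to a maximal independent list $h_1,\dots,h_r$. For each basic invariant
$z$ and each $i$, appending $zh_i$ creates a relation
\begin{equation}
\label{relation}
q_{z,i}(f)\,zh_i=\sum_{j=1}^r a_{z,i,j}(f)\,h_j ,
\end{equation}
in which $q_{z,i}\neq0$ because the $h_j$ are independent. Let $q$ be the
product of the finitely many $q_{z,i}$.

Suppose $q(\lambda)\neq0$, and let $W$ be the space of functions on
$f^{-1}(\lambda)$ spanned by $h_1,\dots,h_r$. It contains $1$, and by
(\ref{relation}) it is closed under multiplication by each basic
invariant. So $W$ contains every polynomial in the basic invariants. By
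Lemma~\ref{separate} and polynomial interpolation, these take arbitrarily
prescribed values on any $s$ distinct orbits in $f^{-1}(\lambda)$.
Therefore $s\leq\dim W\leq r\leq e$.
\end{proof}

\noindent{\bf Remark.}
For {\em every} $\lambda$, at most $e$ embeddings are infinitesimally
rigid. Indeed, any $s$ of them have disjoint rotation-invariant open
neighbourhoods. Since $f$ is a submersion at each, the images of these
neighbourhoods all contain a ball around $\lambda$. The ball contains a
point $\lambda'$ with $q(\lambda')\neq0$, so $s\leq e$.

\section{The Upper Bounds}
\label{upper}

We now compute the limit $e$. Let $\mu$ be the invariant probability
measure on $SO(d)$.

\begin{lemma}
\label{molien}
For $0<t<1$ we have
$\displaystyle M(t)=\int\det(I-tg)^{-(n-1)}\dd\mu(g)$.
\end{lemma}

\begin{proof}
Let $\rho_k(g)$ be the operator $h(P)\mapsto h(gP)$ on forms of degree
$k$. Its average over $g$ is a projection onto $A_k$, so
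$\dim A_k=\int\operatorname{tr}\rho_k(g)\dd\mu(g)$. The eigenvalues of
$\rho_1(g)$ are those of $g$, each repeated $n-1$ times, and the
eigenvalues of $\rho_k(g)$ are the monomials of degree $k$ in these. Thus
$\sum_k t^k\operatorname{tr}\rho_k(g)=\det(I-tg)^{-(n-1)}$. All
eigenvalues have modulus one, so the series converges uniformly in $g$
and can be integrated term by term.
\end{proof}

\head{The Cayley Transform.}
From now on $B$ ranges over the real skew-symmetric $d\times d$ matrices,
and $\mathrm{d}B$ is Lebesgue measure on their $\binom d2$ entries above
the diagonal. The nonzero eigenvalues of $B$ come in pairs $\pm i\beta$,
so $\det(I+\varepsilon B)=\prod(1+\varepsilon^2\beta^2)$. In particular,
\begin{equation}
\label{monotone}
1\leq\det(I+\varepsilon B)\leq\det(I+B)
\qquad\mbox{for }0\leq\varepsilon\leq1.
\end{equation}
The Cayley transform
$$
g(B)=(I-B)(I+B)^{-1}=2(I+B)^{-1}-I
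$$
is a diffeomorphism onto the set of rotations with $\det(I+g)\neq0$; its
inverse is given by the same formula. The omitted rotations have measure
zero, being the zeros of a nonzero analytic function on a connected
manifold. Put
$$
J_d(s)=\int\det(I+B)^{-s}\dd B .
$$
For $d=1$ the domain is a single point and $J_1(s)=1$.

\begin{lemma}
\label{cayley}
In these coordinates,
$\mathrm{d}\mu=J_d(d-1)^{-1}\det(I+B)^{-(d-1)}\dd B$.
\end{lemma}

\begin{proof}
The derivative of $g(B)$ in the direction $H$ is
$-2(I+B)^{-1}H(I+B)^{-1}$. Left multiplication by $g(B)^{-1}$, which
preserves $\mu$, carries it to the tangent vector $-2SHS^{T}$ at the
identity, where $S=(I-B)^{-1}$. On skew-symmetric matrices the map
$H\mapsto SHS^T$ is the second exterior power of $S$, with determinant
$(\det S)^{d-1}=\det(I+B)^{-(d-1)}$. The density of $\mu$ is proportional
to this, and the total mass fixes the constant.
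\end{proof}

\begin{lemma}
\label{hua}
For $j\geq0$ we have
$\displaystyle
J_d(d-1+j)=\prod_{k=1}^{d-1}\pi^{k/2}\,\frac{\Gamma(j+k/2)}{\Gamma(j+k)}$.
\end{lemma}

\begin{proof}
For $d\geq2$ split off the last row and column:
$$
I+B=\begin{pmatrix}C&x\\-x^T&1\end{pmatrix},\qquad
\det(I+B)=(1+x^TC^{-1}x)\det C .
$$
Here $C=I+B'$ with $B'$ skew-symmetric of size $d-1$. For fixed $B'$
substitute $x=Cu$. Then $\mathrm{d}x=\det C\dd u$ and
$x^TC^{-1}x=u^TC^Tu=|u|^2$, so the variables separate:
$$
J_d(s)=J_{d-1}(s-1)\int_{\R^{d-1}}(1+|u|^2)^{-s}\dd u .
$$
Now use induction on $d$ and the beta integral
$\int_{\R^k}(1+|u|^2)^{-s}\dd u=\pi^{k/2}\,\Gamma(s-k/2)/\Gamma(s)$,
valid for $s>k/2$.
\end{proof}

\head{The Limit.}
We take the second product in (\ref{D}) as the definition of $D^{d,n}$,
and check afterwards that it equals the first.

\begin{prop}
\label{limit}
$\displaystyle\lim_{t\uparrow1}\,(1-t^2)^mM(t)=2D^{d,n}$.
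\end{prop}

\begin{proof}
Put $\varepsilon=(1-t)/(1+t)$. With this choice,
$$
I-t\,g(\varepsilon B)=(1-t)(I+B)(I+\varepsilon B)^{-1}.
$$
Substituting $g=g(\varepsilon B)$ in Lemma~\ref{molien} and using
Lemma~\ref{cayley}, we get
$$
M(t)=\frac{\varepsilon^{\binom d2}}{(1-t)^{d(n-1)}}\cdot
\frac1{J_d(d-1)}
\int\frac{\det(I+\varepsilon B)^{n-d}}{\det(I+B)^{n-1}}\dd B .
$$
Since $m+\binom d2=d(n-1)$ and $m-\binom d2=d(n-d)$, multiplication by
$(1-t^2)^m$ turns the first factor into $(1+t)^{d(n-d)}$. By
(\ref{monotone}) the integrand is at most $\det(I+B)^{-(d-1)}$, which is
integrable. By dominated convergence the integral tends to $J_d(n-1)$ as
$t\uparrow1$. By Lemma~\ref{hua} and $\Gamma(s+1)=s\Gamma(s)$, the
required limit is therefore
$$
2^{d(n-d)}\,\frac{J_d(n-1)}{J_d(d-1)}
=2^{n-d}\prod_{j=0}^{n-d-1}\ \prod_{k=1}^{d-1}\frac{2j+k}{j+k}
=2D^{d,n}.
$$
For the last equality, note that $(2j+k)/(j+k)$ is $1$ when $j=0<k$, and
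$2$ when $k=0<j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ddim}]
Propositions~\ref{count} and~\ref{limit} give the finiteness and the
bound. For fixed $d$, the $j$th factor of the second product in (\ref{D})
is $2^d\exp\bigl(-\frac{d(d-1)}{4j}+O(j^{-2})\bigr)$, which gives the
order of growth.

It remains to match the two products in (\ref{D}). With $c=n-d-1$ we have
$$
\binom{n-1+k}{c-k}=\binom{c+k}{c-k}\prod_{j=k+1}^{c}\frac{d+j+k}{j+k},
$$
so the first product equals
$$
\prod_{k=0}^{c-1}\frac{k!\,(c+k)!}{(2k)!\,(2k+1)!}\ \cdot\
\prod_{k=0}^{c-1}\frac{(k+1)!}{(c-k)!}\ \cdot\
\prod_{j=1}^{c}\prod_{k=0}^{j-1}\frac{d+j+k}{j+k}.
$$
The first two factors are $1$, since the same factorials occur above and
below. In the third,
\[
\prod_{k=0}^{j-1}\frac{d+j+k}{j+k}
=\frac{(d+2j-1)!\,(j-1)!}{(d+j-1)!\,(2j-1)!}
=\prod_{k=0}^{d-1}\frac{2j+k}{j+k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{twodim} and~\ref{threedim}]
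A Laman graph has $2n-3$ edges and an infinitesimally rigid realization
in $\R^2$ \cite{Laman}. For $d=2$ the $j$th factor in (\ref{D}) is
$2(2j+1)/(j+1)=\binom{2j+2}{j+1}/\binom{2j}{j}$, so
$2D^{2,n}=\binom{2n-4}{n-2}$.

The graph of a triangulated sphere has $3n-6$ edges and an
infinitesimally rigid realization in $\R^3$ \cite{Gluck}. For $d=3$ the
$j$th factor is $4(2j+1)/(j+2)=2C_{j+1}/C_j$, where
$C_j=\frac1{j+1}\binom{2j}{j}$. So $2D^{3,n}=2^{n-3}C_{n-3}$.
\end{proof}

\section{Cayley--Menger Varieties}
\label{cm}

The bounds are now proved, and we close by recovering the geometric
meaning of the constant. The variety $CM^{d,n}$ is the complex projective
variety of symmetric $n\times n$ matrices $(x_{ij})$ with zero diagonal
which have rank at most $d+2$ after bordering with a row and a column
$(0,1,\dots,1)$. In this section only, we use the first fundamental
theorem for $O(d)$ \cite{Weyl}: every $O(d)$-invariant polynomial in a
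system of vectors is a polynomial in their inner products.

\begin{cor}
The variety $CM^{d,n}$ has dimension $m-1$ and degree $D^{d,n}$.
\end{cor}

\begin{proof}
Use the linear coordinates $y_{ij}=\frac12(x_{1i}+x_{1j}-x_{ij})$,
$2\leq i,j\leq n$. Subtracting the row and column of vertex $1$ from
those of the other vertices shows that the bordered matrix has rank
$2+\operatorname{rank}(y_{ij})$. A complex symmetric matrix has rank at
most $d$ exactly when it is $P^TP$ for a complex matrix $P$ with $d$
rows. So the homogeneous coordinate ring of $CM^{d,n}$ is the algebra
generated by the inner products, that is, the complexified algebra of
$O(d)$-invariants. Let $H$ be its Hilbert series.

A reflection acts as an involution on each $A_k$. Its two eigenspaces
give $M=M_++M_-$, with $M_+(t)=H(t^2)$. Multiplication by a $d\times d$
minor maps each eigenspace injectively into the other, raising degrees by
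$d$. Hence $t^dM_+\leq M_-\leq t^{-d}M_+$, and Proposition~\ref{limit}
yields $(1-u)^mH(u)\to D^{d,n}$ as $u\uparrow1$. The order of this pole
is one more than the dimension, and its leading coefficient is the
degree.
\end{proof}

\end{document}
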